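\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\ee{\mathrm{e}}
\def\eps{\varepsilon}
\newcommand{\pa}[1]{\overset{\leftarrow}{#1}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\centerline{\Large\bf Return times of subdiffusive biased walks on trees:}
\medskip
\centerline{\Large\bf a short proof}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} We give a short proof of Hu's theorem on
the quenched tail of the return time of a null-recurrent randomly biased walk on
a Galton--Watson tree, in all three regimes and under the original hypotheses.
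The generating function of the return time solves a concave recursion. Testing
this recursion against a function built from a one-dimensional perpetuity gives
an exact identity. The three rates follow from it by Jensen's inequality and
Fatou's lemma.\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\T$ be a supercritical Galton--Watson tree with root $\varnothing$. A vertex
$x$ has generation $|x|$, parent $\pa{x}$ and children
$x^{(1)},\dots,x^{(\nu_x)}$, and $y\le x$ means that $y$ lies on the path from
$\varnothing$ to $x$. An extra vertex $\pa{\varnothing}\notin\T$ serves as the
parent of the root. Each vertex $x\ne\varnothing$ of $\T$ carries a weight
$A(x)>0$. The vectors ${\bf A}(x):=(A(x^{(i)}),\,1\le i\le\nu_x)$ are i.i.d.\
under a probability $\P$, and we write $(A_1,\dots,A_\nu)$ for
${\bf A}(\varnothing)$. The randomly biased walk $(X_n)_{n\ge0}$ is the Markov
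chain with transition probabilities $\omega(\pa{\varnothing},\varnothing):=1$ and
$$
\omega(x,\pa{x}):=\frac1{1+\sum_{i=1}^{\nu_x}A(x^{(i)})},\qquad
\omega(x,x^{(i)}):=A(x^{(i)})\,\omega(x,\pa{x}),\qquad x\in\T .
$$
Given $\omega$, its law when started from $x$ is $P_{x,\omega}$, and
$P_\omega:=P_{\varnothing,\omega}$.

The behavior of the walk is governed by the convex function
$$
\psi(t):=\log\E\Big(\sum_{i=1}^\nu A_i^t\Big),
$$
which is supposed to be finite at some $t>1$; see Lyons and Pemantle \cite{LP}.
We work in the null-recurrent regime
\begin{equation}\label{hyp1}
\inf_{0\le t\le1}\psi(t)=0\qquad\hbox{and}\qquad\psi'(1)<0 .
\end{equation}
With $\kappa:=\inf\{t>1:\psi(t)=0\}\in(1,\infty]$, where
$\inf\emptyset:=\infty$, our integrability assumption is
\begin{equation}\label{hyp2}
\begin{cases}
\E\big[(\sum_{i=1}^\nu A_i)^\kappa\big]
 +\E\big[\sum_{i=1}^\nu A_i^\kappa\log_+A_i\big]<\infty,
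 &\hbox{if $1<\kappa\le2$},\\[3pt]
\E\big[(\sum_{i=1}^\nu A_i)^2\big]<\infty,&\hbox{if $2<\kappa\le\infty$}.
\end{cases}
\end{equation}
By convexity, $\psi(1)=0$. Moreover $\psi(\kappa)=0$ if $\kappa\le2$, and
$\psi(2)<0$ if $\kappa>2$. We fix once and for all a number
$p\in(1,\min(\kappa,2))$, so that $\psi(p)<0$.

The additive martingale is
$$
M_n:=\sum_{|x|=n}w(x),\qquad\hbox{where}\quad
w(x):=\prod_{\varnothing<y\le x}A(y).
$$
Since $\psi(p)<0$ and $\E(M_1^p)<\infty$, it converges a.s.\ and in $L^p$ to a
limit $M_\infty$ (Biggins \cite{Biggins}, Theorem 1). Hence $\E(M_\infty)=1$,
and by the usual zero--one law $M_\infty>0$ a.s.\ under
$\P^*:=\P(\,\cdot\,|\,\T\hbox{ is infinite})$.

Let $T^+_\varnothing:=\inf\{n\ge1:X_n=\varnothing\}$. We write $f\sim g$ if
$f/g\to1$, and $f\asymp g$ if $0<\liminf f/g\le\limsup f/g<\infty$. The purpose
of this note is to reprove the main theorem of Hu \cite{Hu}.

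\begin{theorem}\label{t:main}
Assume \eqref{hyp1} and \eqref{hyp2}. For $\P^*$-almost every $\omega$, as
$n\to\infty$:

(i) if $1<\kappa<2$, then $P_\omega(T^+_\varnothing>n)\asymp n^{-1/\kappa}$;

(ii) if $\kappa=2$, then $P_\omega(T^+_\varnothing>n)\asymp(n\log n)^{-1/2}$;

(iii) if $2<\kappa\le\infty$, then
$P_\omega(T^+_\varnothing>n)\sim
c_1\,\omega(\varnothing,\pa{\varnothing})\,M_\infty\,n^{-1/2}$, where
$$
c_1:=\Big(\frac2\pi\,
\frac{1-\E(\sum_{i=1}^\nu A_i^2)}{\E(\sum_{i\ne j}A_iA_j)}\Big)^{1/2}.
$$
\end{theorem}

The results of \cite{Hu} on the local time and the local probability at the
root are deduced there from this theorem.

Hu's proof studies a concave recursion on the tree and compares its normalized
solution with $M_\infty$. It uses a convex comparison inequality of Hu and Shi
\cite{HS}, uniform $L^p$ estimates, and the uniqueness of fixed points of the
smoothing transform. For $\kappa\le2$ it also uses Liu's theorem \cite{Liu} on
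the tail of $M_\infty$, which has to be transferred to the solution of the
recursion. Rousselin \cite{Rousselin} adapted this scheme to effective
conductances. Another approach, due to A\"\i d\'ekon and de Raph\'elis \cite{AR}
and de Raph\'elis \cite{dR}, treats the edge local times as a multi-type
Galton--Watson tree. Building on it, Kagan \cite{Kagan} obtained functional
limit theorems for the return times. For $\kappa\le2$ these are more precise
than (i) and (ii), but they assume a non-lattice condition and the finiteness
of $\psi$ beyond $\kappa$.

We keep Hu's recursion and his Tauberian reduction, and we replace the analysis
of the recursion by two short arguments. The first is an exact identity
(Lemma \ref{l:id}) which determines the size of the mean of the solution in all
three regimes. The second is a first-moment estimate (Lemma \ref{l:as}) which
gives the almost sure behavior. None of the tools listed in the previous
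paragraph is needed. Apart from the convergence of $(M_n)$, we quote two
textbook results: Karamata's Tauberian theorem and Cram\'er's estimate for the
maximum of a real random walk.

The perpetuity $H$ that enters the identity is a familiar object. It governs
the one-dimensional walk in random environment (Kesten, Kozlov and Spitzer
\cite{KKS}). In \cite{AR,dR} it describes the left eigenvector of the mean
matrix of the multi-type tree, and our test function $F$ is a generating
function of that eigenvector. I have not found the identity itself in the
literature.

\section{Outline of the proof}

This section follows Section 2 of \cite{Hu}. Let
$T_y:=\inf\{n\ge0:X_n=y\}$. For $0<\eps<1$ and $x\in\T$, put
$$
\beta_\eps(x):=1-E_{x,\omega}\Big[(1-\eps)^{(1+T_{\pa{x}})/2}\Big],\qquad
B_\eps(x):=\sum_{i=1}^{\nu_x}A(x^{(i)})\,\beta_\eps(x^{(i)}),
$$
with $(1-\eps)^\infty:=0$. When $x=\varnothing$ we write $\beta_\eps$ and
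$B_\eps$, or just $\beta$ and $B$. Given the first $m$ generations and their
weights, the pairs $(\beta_\eps(x),B_\eps(x))$, $|x|=m$, are i.i.d.\ copies of
$(\beta,B)$.

\begin{fact}\label{f:rec}
For every $x\in\T$,
\begin{equation}\label{rec}
B_\eps(x)-\beta_\eps(x)=\beta_\eps(x)B_\eps(x)-\eps .
\end{equation}
\end{fact}

\begin{pf}
From $x$ the walk either steps to $\pa{x}$, or steps to a child, comes back to
$x$ and starts afresh. Hence
$$
1-\beta_\eps(x)=\omega(x,\pa{x})(1-\eps)
+\sum_{i=1}^{\nu_x}\omega(x,x^{(i)})
 \big(1-\beta_\eps(x^{(i)})\big)\big(1-\beta_\eps(x)\big).
$$
Dividing by $\omega(x,\pa{x})$ gives $(1-\beta_\eps(x))(1+B_\eps(x))=1-\eps$,
which is \eqref{rec}.
\end{pf}

Since $\psi(1)=0$, the variables $\beta$ and $B$ have the same mean
$$
b=b(\eps):=\E(\beta_\eps)=\E(B_\eps)\in(0,1].
$$
Thus \eqref{rec} gives
\begin{equation}\label{mean}
\E(\beta B)=\eps\qquad\hbox{and}\qquad\E|B-\beta|\le2\eps .
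\end{equation}
Also $\beta\ge B/(1+B)$ by \eqref{rec}, so $\eps\ge b^2/(1+b)$ by Jensen's
inequality. In particular $b\to0$ as $\eps\to0$. Set
$$
\sigma:=\E\Big(\sum_{i\ne j}A_iA_j\Big),
$$
which is positive because $\P(\nu\ge2)>0$. The theorem rests on the following
statement (compare Proposition 2.2 of \cite{Hu}).

\begin{proposition}\label{p:B}
Assume \eqref{hyp1} and \eqref{hyp2}. As $\eps\to0$, we have
$B_\eps/b(\eps)\to M_\infty$, $\P$-a.s., and

(i) if $1<\kappa<2$, then $\eps\asymp b^\kappa$;

(ii) if $\kappa=2$, then $\eps\asymp b^2\log(1/b)$;

(iii) if $2<\kappa\le\infty$, then $\eps\sim\sigma b^2/(1-\ee^{\psi(2)})$.
\end{proposition}

\begin{pf}[Proof of Theorem \ref{t:main}, assuming Proposition \ref{p:B}]
The return time is even, so we put $N:=T^+_\varnothing/2$ and
$q_k:=P_\omega(N>k)$. Then $P_\omega(T^+_\varnothing>n)=q_{\lfloor n/2\rfloor}$.
Decomposing according to the first step, we get, $\P^*$-a.s.\ as $\eps\to0$,
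\begin{equation}\label{gf}
\eps\sum_{k\ge0}(1-\eps)^kq_k=1-E_\omega\big[(1-\eps)^N\big]
=\omega(\varnothing,\pa{\varnothing})(\eps+B_\eps)
\sim\omega(\varnothing,\pa{\varnothing})\,M_\infty\,b(\eps),
\end{equation}
because $\eps=o(b)$ in all three cases.

Let $\kappa>2$. Then $b(\eps)\sim c_1(\pi\eps/2)^{1/2}$. By Karamata's theorem
(\cite{Feller}, Section XIII.5, Theorem 5), a monotone sequence with
$\sum_k(1-\eps)^kq_k\sim a\,\eps^{-1/2}$, where $a>0$, satisfies
$q_k\sim a(\pi k)^{-1/2}$. This proves (iii).

Let $\kappa\le2$, and put $r_n:=n^{-1/\kappa}$ if $\kappa<2$ and
$r_n:=(n\log n)^{-1/2}$ if $\kappa=2$. The proposition gives
$b(1/n)\asymp r_n$. The quantity $1-(1-\frac1n)^N$ lies between
$(1-\ee^{-1})\min(1,\frac Nn)$ and $\min(1,\frac Nn)$, so \eqref{gf} yields
$$
Q_n:=\sum_{k<n}q_k=E_\omega[\min(N,n)]\asymp n\,r_n .
$$
As $nr_n$ is regularly varying with index $1-1/\kappa>0$, there is an integer
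$L=L(\omega)$ such that $Q_{Ln}\ge2Q_n$ for large $n$. Since $(q_k)$ is
non-increasing,
$$
\frac{Q_n}{Ln}\le\frac{Q_{Ln}-Q_n}{Ln}\le q_n\le\frac{Q_n}n .
$$
Hence $q_n\asymp r_n$, which proves (i) and (ii).
\end{pf}

Section \ref{s:id} establishes the identity and the upper bounds on $\eps$ in
Proposition \ref{p:B}. Section \ref{s:end} proves the almost sure convergence
and then the matching lower bounds. Below, $c$ and $C$ are positive constants
that depend only on $p$ and the law of ${\bf A}(\varnothing)$ and may change
from line to line.

\section{Concave recursions and a perpetuity}\label{s:id}

On an enlarged probability space, let $\widehat A_1,\widehat A_2,\dots$ be
i.i.d., independent of the environment, with the size-biased law
$$
\E f(\widehat A_1)=\E\Big(\sum_{i=1}^\nu A_if(A_i)\Big),\qquad f\ge0 .
$$
Define
$$
\Pi_n:=\widehat A_1\cdots\widehat A_n\quad(\Pi_0:=1),\qquad
H:=\sum_{n\ge0}\Pi_n .
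$$
We have $\E(\Pi_n^{t-1})=\ee^{n\psi(t)}$. Hence
$\E(H^{p-1})\le\sum_n\ee^{n\psi(p)}<\infty$, and
\begin{equation}\label{EH}
\E(H)=\frac1{1-\ee^{\psi(2)}}\qquad\hbox{if $\kappa>2$}.
\end{equation}
Write $\xi_i:=A_i\,\beta_\eps(\varnothing^{(i)})$, so that
$B=\sum_{i=1}^\nu\xi_i$. The next lemma is the heart of the proof.

\begin{lemma}\label{l:id}
For every $0<\eps<1$,
\begin{equation}\label{id}
J:=\E\bigg[\sum_{i=1}^\nu\frac{H\,\xi_i\,(B-\xi_i)}{(1+H\xi_i)(1+HB)}\bigg]
=\eps\;\E\bigg[\frac1{(1+(H-1)\beta)(1+HB)}\bigg].
\end{equation}
In particular, $J\sim\eps$ as $\eps\to0$.
\end{lemma}

\begin{pf}
For $y\ge0$, let $F(y):=\E\big[\frac y{1+Hy}\big]\in[0,y]$. Since
$B=\sum_i\xi_i$,
$$
J=\E\bigg[\sum_{i=1}^\nu\xi_i\Big(\frac1{1+H\xi_i}-\frac1{1+HB}\Big)\bigg]
=\E\Big[\sum_{i=1}^\nu F(\xi_i)\Big]-\E F(B).
$$
Now $H-1=\widehat A_1H'$, where $H'$ is a copy of $H$ independent of
$\widehat A_1$. Therefore
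$$
\E\Big[\sum_{i=1}^\nu F(A_iy)\Big]
=\E\Big[\frac y{1+\widehat A_1H'y}\Big]=\E\Big[\frac y{1+(H-1)y}\Big].
$$
Given ${\bf A}(\varnothing)$, each $\beta_\eps(\varnothing^{(i)})$ has the law
of $\beta$. Integrating $y$ against this law, we obtain
$$
J=\E\Big[\frac\beta{1+(H-1)\beta}-\frac B{1+HB}\Big]
=\E\bigg[\frac{\beta-B+\beta B}{(1+(H-1)\beta)(1+HB)}\bigg].
$$
The last numerator equals $\eps$ by \eqref{rec}, and \eqref{id} follows.
Finally, $\beta$ and $B$ tend to $0$ in probability because $b\to0$, and
$1\le H<\infty$ a.s. So $J/\eps\to1$ by bounded convergence.
\end{pf}

For $\kappa\le2$ we need the order of the tail of $H$. It is classical (Kesten
\cite{Kesten}, Grincevi\v cius \cite{Grin}, Goldie \cite{Goldie}). As the usual
statement excludes lattice laws, we include a proof that covers them.

\begin{fact}\label{f:tail}
If $\kappa\le2$ and $\gamma:=\kappa-1$, then
$c\,t^{-\gamma}\le\P(H>t)\le C\,t^{-\gamma}$ for all $t\ge1$.
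\end{fact}

\begin{pf}
We have $\widehat A_1\not\equiv1$, $\E(\widehat A_1^\gamma)=1$ and
$\E(\widehat A_1^\gamma\log_+\widehat A_1)<\infty$. Under these conditions,
Cram\'er's estimate (\cite{Feller}, Section XII.5) for $\Pi^*:=\sup_n\Pi_n$
gives
$$
c\,t^{-\gamma}\le\P(\Pi^*>t)\le t^{-\gamma},\qquad t\ge1 .
$$
(Indeed, $t^\gamma\,\P(\Pi^*>t)$ is the mean of $\ee^{-\gamma O_t}$, where $O_t$
is the overshoot of $\log\Pi_n$ above $\log t$ after tilting the steps by
$\widehat A_n^\gamma$. The tilted walk has a finite positive mean, so its
overshoots are tight, whether or not it is lattice.) Since $H\ge\Pi^*$, the
lower bound follows.

For $k\ge0$, let $V_k:=\#\{n:2^{-k-1}t<\Pi_n\le2^{-k}t\}$. The variable
$V:=\#\{n:\Pi_n>1/2\}$ is in $L^2$, because
$\P(\Pi_n>1/2)\le2^{p-1}\ee^{n\psi(p)}$ decays geometrically. The Markov
property at the first time counted by $V_k$ gives
$$
\E(V_k^2)\le\P(\Pi^*>2^{-k-1}t)\,\E(V^2)\le C\,2^{k\gamma}t^{-\gamma}.
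$$
Hence $Y:=\sum_k2^{-k}V_k$ satisfies $\E(Y^2)\le Ct^{-\gamma}$, by Minkowski's
inequality. On $\{\Pi^*\le t\}$ we have $H\le tY$. Thus
$\P(H>t)\le\P(\Pi^*>t)+\P(Y>1)\le Ct^{-\gamma}$.
\end{pf}

\begin{lemma}\label{l:up}
For every $0<\eps<1$,
$$
J\le\begin{cases}
C\,b^\kappa,&\hbox{if $1<\kappa<2$},\\
C\,b^2\log(\ee/b),&\hbox{if $\kappa=2$},\\
\sigma\,\E(H)\,b^2,&\hbox{if $2<\kappa\le\infty$}.
\end{cases}
$$
Consequently, $b(\eps)\ge c\,\eps^{1/p}$ for all small $\eps$.
\end{lemma}

\begin{pf}
The $i$-th term in the definition of $J$ is at most
$\xi_i\min(1,H(B-\xi_i))$. Given ${\bf A}(\varnothing)$ and $H$, the variables
$\xi_i$ and $B-\xi_i$ are independent, with means $bA_i$ and $b(M_1-A_i)$. By
Jensen's inequality,
$$
J\le b\,\E\Big[\sum_{i=1}^\nu A_i\,u\big(b(M_1-A_i)\big)\Big],\qquad
u(y):=\E[\min(1,yH)]=y\int_0^{1/y}\P(H>t)\,{\rm d}t .
$$
If $\kappa>2$, use $u(y)\le y\,\E(H)$. If $\kappa<2$, Fact \ref{f:tail} gives
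$u(y)\le Cy^{\kappa-1}$ for all $y\ge0$, so $J\le Cb^\kappa\,\E(M_1^\kappa)$.
If $\kappa=2$, it gives $u(bM_1)\le(1+M_1)\,u(b)\le C(1+M_1)\,b\log(\ee/b)$,
and $\E(M_1^2)<\infty$. The last assertion follows from $J\sim\eps$ and
$p<\min(\kappa,2)$.
\end{pf}

\section{Proof of Proposition \ref{p:B}}\label{s:end}

We start with the almost sure convergence. As in Section 4 of \cite{Hu}, we
telescope the recursion and interpolate along a sequence of values of $\eps$.
Here, however, we stop at a finite generation, and the crude bounds
\eqref{mean} and $0\le\beta\le1$ are enough.

\begin{lemma}\label{l:as}
As $\eps\to0$, we have $\beta_\eps/b(\eps)\to M_\infty$, $\P$-a.s.
\end{lemma}

\begin{pf}
Let $Z_m:=\sum_{|x|=m}w(x)\beta_\eps(x)$. Then $Z_0=\beta_\eps$ and
$Z_{m+1}=\sum_{|x|=m}w(x)B_\eps(x)$, so $\E|Z_{m+1}-Z_m|\le2\eps$ by
\eqref{mean}. Given the first $m$ generations and their weights, $Z_m$ has mean
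$bM_m$, and its standard deviation is at most
$$
\Big(\sum_{|x|=m}w(x)^2\Big)^{1/2}\le\Big(\sum_{|x|=m}w(x)^p\Big)^{1/p}.
$$
The right-hand side has expectation at most $\ee^{m\psi(p)/p}$. Hence, for all
$m\ge1$,
$$
\E\,|\beta_\eps-b(\eps)M_m|\le2m\eps+\ee^{m\psi(p)/p}.
$$
Take $\eps_m:=\ee^{-\sqrt m}$. Since $b(\eps_m)\ge c\,\ee^{-\sqrt m/p}$ by Lemma
\ref{l:up}, we get
$$
\sum_{m\ge1}\E\,\Big|\frac{\beta_{\eps_m}}{b(\eps_m)}-M_m\Big|<\infty ,
$$
and therefore $\beta_{\eps_m}/b(\eps_m)\to M_\infty$ a.s.

The exponent in the definition of $\beta_\eps$ is at least $1$, so
$\eps\mapsto\beta_\eps$ is positive, non-decreasing and concave on $(0,1)$.
Thus, for $\eps_{m+1}\le\eps\le\eps_m$, both $\beta_\eps/\beta_{\eps_m}$ and
$b(\eps)/b(\eps_m)$ lie in $[\eps_{m+1}/\eps_m,\,1]$. As
$\eps_{m+1}/\eps_m\to1$, the lemma follows.
\end{pf}

\begin{pf}[Proof of Proposition \ref{p:B}]
Apply Lemma \ref{l:as} to the subtree rooted at $\varnothing^{(i)}$, and denote
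its martingale limit by $M^{(i)}_\infty$. We get $\xi_i/b\to A_iM^{(i)}_\infty$
a.s. Summing over the finitely many children of the root, we obtain, a.s.,
$$
\frac Bb\to\sum_{i=1}^\nu A_iM^{(i)}_\infty=M_\infty,\qquad
W_\eps:=\frac1{b^2}\sum_{i=1}^\nu\xi_i(B-\xi_i)\to
W:=\sum_{i\ne j}A_iA_jM^{(i)}_\infty M^{(j)}_\infty .
$$
The first limit is the almost sure statement of the proposition. Note that
$\E(W)=\sigma>0$.

In view of Lemmas \ref{l:id} and \ref{l:up}, it remains to bound $J$ from
below. Since $\xi_i\le B$,
\begin{equation}\label{low}
\frac J{b^2}\ge\E\Big[\frac{H\,W_\eps}{(1+HB)^2}\Big].
\end{equation}
If $\kappa>2$, Fatou's lemma gives
$\liminf_{\eps\to0}J/b^2\ge\E(HW)=\sigma\,\E(H)$. Together with \eqref{EH},
this proves (iii).

If $\kappa\le2$, restrict \eqref{low} to the event $\{H\le1/b\}$. By
independence,
$$
\frac J{b^2}\ge\E\big[H\,1_{\{H\le1/b\}}\big]\;
\E\Big[\frac{W_\eps}{(1+B/b)^2}\Big].
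$$
By Fatou's lemma, the lower limit of the second factor is at least
$\E[W(1+M_\infty)^{-2}]>0$. For the first factor, Fact \ref{f:tail} provides a
constant $K>1$ such that $\P(t<H\le Kt)\ge c\,t^{1-\kappa}$ for all $t\ge1$.
So, for small $b$,
$$
\E\big[H\,1_{\{H\le1/b\}}\big]\ge
c\sum_{j\ge0:\;K^{j+1}\le1/b}K^{j(2-\kappa)}\ge
\begin{cases}
c\,b^{\kappa-2},&\hbox{if $\kappa<2$},\\
c\,\log(1/b),&\hbox{if $\kappa=2$}.
\end{cases}
$$
This proves (i) and (ii), and completes the proof of Theorem \ref{t:main}.
\end{pf}

\end{document}
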